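# There can be infinite 1-order polynomially complete lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstern and Shelah proved that no infinite lattice has all its monotone functions, of all arities, given by polynomials. We show that the corresponding statement for unary functions is not provable. If $V=L$, there is a lattice of size $\aleph_2$ on which every monotone unary function is a polynomial. An infinite lattice with this property exists whenever $0^\sharp$ does not exist.

## 1. Introduction

A lattice $L$ is *$n$-order polynomially complete* ($n$-opc) if every monotone map $L^n\to L$ is a polynomial function. It is *opc* if this holds for all $n$.

Wille [9] characterized the finite opc lattices. An infinite one would have to be uncountable (Kaiser and Sauer [7]), of size at least $\beth_\omega$ (Ploščica and Haviar [8]), and of inaccessible size (Goldstern and Shelah [5]). Finally, Goldstern and Shelah [6] proved that there is none.

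Their proof passes to higher and higher arities. It leaves open the basic form of the question, stated at the beginning of [4] and posed again by Goldstern in [3]: *can there be an infinite 1-opc lattice?* The best positive results I know of are weaker. There are lattices in which monotone functions can be interpolated on all sets of a prescribed size [2]. Consistently, there is an infinite poset whose monotone self-maps are all first-order definable [4].

We answer the question.

**Theorem 1.** Suppose that $\kappa=\kappa^{<\kappa}$, that $\nu^{\aleph_0}<\kappa$ for all $\nu<\kappa$, and that there is a uniformly coherent $\kappa$-Suslin tree. Then there is a 1-opc lattice of cardinality $\kappa$. It is not 2-opc.

**Corollary 2.** If $V=L$, there is a 1-opc lattice of size $\aleph_2$, and one of every inaccessible size that is not weakly compact. If $0^\sharp$ does not exist, there is an infinite 1-opc lattice.

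*Proof.* Brodsky and Rinot [1] prove that a uniformly coherent $\kappa$-Suslin tree exists in both of the following cases:

- $V=L$ and $\kappa$ is regular, uncountable and not weakly compact;
- $\kappa=\lambda^+=2^\lambda$, where $\lambda$ is singular and $\square_\lambda$ holds.

If $0^\sharp$ does not exist, Jensen's covering theorem gives the second case for $\lambda=\beth_{\omega_1}$, and $\lambda^{\aleph_0}=\lambda$. ∎

So the nonexistence of infinite 1-opc lattices, if consistent at all, has large cardinal strength. At inaccessible sizes, arity one is the exact threshold:

**Proposition 3 (ZFC).** No lattice of inaccessible cardinality is 2-opc.

We do not decide whether ZFC alone yields an infinite 1-opc lattice, or whether 2-opc lattices of other infinite sizes can exist.

**Plan.** As in [4], we must keep the number of monotone maps down to $\kappa$ and code each of them. We build a many-sorted algebra along the Suslin tree (§§2–3). Its elements carry step functions, called profiles. The value of the $\eta$-th map is hidden in a small window of the profile of an element $G(x,a,c_\eta)$, and is recovered by joining with a key $d_\eta$. The main step (§§4–6) shows that every monotone map is piecewise polynomial in this algebra. In §§7–8 we assemble one lattice.

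## 2. Preliminaries

### 2.1. Tails

A tree $T\subseteq{}^{<\kappa}\kappa$, closed under initial segments, is *uniformly coherent* if nodes of equal length differ in finitely many places, and replacing an initial segment of a node by any node of that length gives a node. Fix such a Suslin tree.

We shall cut $\kappa$ into consecutive bounded intervals, called *positions* $\xi<\kappa$. A *tail* from $\alpha$ to $\beta$ is the restriction of a node to the positions in $[\alpha,\beta)$. We view it as a sequence of *letters* $t(\xi)$.

By Kurepa's theorem, a tree of regular height $\kappa$ whose levels are all smaller than a fixed $\nu<\kappa$ has a cofinal branch. So each position can be made to have at least any prescribed number $<\kappa$ of letters. We use three standard facts.

**(T1)** Tails can be restricted and concatenated. There are fewer than $\kappa$ tails from $\alpha$ to $\beta$, and any two differ at finitely many positions.

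**(T2)** Given $\kappa$ many tails from $\alpha$, there is a tail from $\alpha$ each of whose extensions is an initial segment of a given tail.

**(T3)** The intersection of fewer than $\kappa$ dense open sets of tails from $\alpha$ is dense.

A *path* from $\alpha$ to $\gamma$ is either a tail from $\alpha$ to $\gamma$, or a tail from $\alpha$ to some $\zeta<\gamma$ followed by a *sign*, $+$ or $-$, at position $\zeta$.

### 2.2. Sorts and colours

Each sort will be a bounded lattice, and all operators will be monotone. Sorts fall into four *classes* $i\in\mathbb Z/4$. The *types* of class $i$ are built from its sorts by formal binary products. The sorts of class $i$ are generated as follows.

- There are sorts $M^i,C^i_0,C^i_1,D^i$.
- For each type $X$ of class $i-1$ there is a sort $Q(X)$, with an operator $H:X\times C^i_0\to Q(X)$.
- For types $X$ of class $i-1$ and $A,Y$ of class $i$, and for $\varepsilon\in\{0,1\}$, there is a sort $P=P(X,A,Y,\varepsilon)$, with operators
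$$G:X\times A\times C^i_\varepsilon\to P,\qquad \iota:Y_\varepsilon\to P.$$
- For each $P$-sort $P$ of class $i+2$ there is a sort $D_P$, with an operator $\partial_P:D^i\to D_P$.

Here $Y_\varepsilon$ is the product of the factors of $Y$ of *parity* $\varepsilon$. The sort $C^i_0$ has parity 1, the sort $P(X,A,Y,\varepsilon)$ has parity $\varepsilon$, and all others have parity 0. The sort $M^i$ is a fixed lattice of constants, consisting of $0$, $1$ and one atom for each type.

Enumerate the sorts in order type $\omega$, with the arguments of each operator preceding its target.

The $P$-sorts and $Q$-sorts also serve as *colours*. A colour is carried *positively* by itself and by the sort $C^i_\varepsilon$ that is the last argument of its operator $G$ or $H$. A colour $P$ of class $i$ is carried *negatively* by $D^{i+2}$ and $D_P$.

### 2.3. Step functions

Define sets $N_\xi$ of rational sequences of length $\xi$. Put $N_0=\{\emptyset\}$ and $N_{\xi+1}=N_\xi\times\mathbb Q$. Each letter $\ell$ at $\xi$ will have, for each colour, a function $\lambda_\ell:N_\xi\to\mathbb Q$ that is constant off at most one point. For a given colour, a tail $t$ from $\alpha$ extends $s\in N_\alpha$ to a sequence $s^t$ by successively appending the values of these functions. At a limit $\delta$, let $N_\delta$ consist of all such $s^t$ of length $\delta$.

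Order lexicographically the set
$$K_\xi=\{\pm\infty\}\cup\{s^\frown\varrho:s\in N_\eta,\ \eta<\xi,\ \varrho\text{ irrational}\}.$$
Each $k\in K_\kappa\setminus K_\xi$ extends a unique $s\in N_\xi$. We say that $k$ lies in the *cone* of $s$.

A *step function* $F$ on $K_\xi$ has finitely many convex pieces of constancy. At $s\in N_\xi$ it has one-sided limits $F(s^-)$ and $F(s^+)$. It *jumps* at $s$ if they differ, which happens for only finitely many $s$. Given $\lambda:N_\xi\to[-\infty,\infty]$, extend $F$ to $K_{\xi+1}$ by
$$F^\lambda(s^\frown\varrho)=\begin{cases}F(s^-)&\varrho<\lambda(s),\\ F(s^+)&\varrho\ge\lambda(s).\end{cases}$$
Iteration along a tail $t$, in a given colour, defines $F^t$. If $F$ has no jumps, then $F^t$ has none and does not depend on the letters of $t$. If $\lambda$ is an irrational or infinite constant, then $F^\lambda$ has no jumps.

A cut of $K_\xi$, viewed as a two-valued step function, is *admissible* for a colour if:

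- for $\zeta<\xi$, its restriction to $K_{\zeta+1}$ comes from its restriction to $K_\zeta$ using a real constant $\lambda\ne\sqrt2$;
- for limit $\delta\le\xi$, its restriction to $K_\delta$ comes from an earlier restriction along a tail.

A step function is admissible if all its cuts are. By induction, each $K_\xi$ has fewer than $\kappa$ admissible cuts.

## 3. The algebras

### 3.1. Generators

We define generators of each *level* $\xi<\kappa$. Each is *live* or *finished*. A term is *proper* if none of its generators contains a sign. At level 0 there is one live generator, the *root*, in each sort $C^i_\varepsilon$ and $D^i$.

A *shape* $\mathfrak p$ at level $\xi$ consists of:

- a finite set of sorted indices $o$, each with a proper term $\tau(o)$ of level $\xi$, its *template*;
- for each $o$ of sort $P(X,A,Y,\varepsilon)$, a step function $F_o$ on $K_\xi$, admissible for that colour, whose values are tuples of indices of type $Y_\varepsilon$;
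- a set of formal inequalities of the forms $o\le o'$ and $\iota(\bar o)\le o$.

The generators of level $\xi+1$ are:

1. The finished generators of level $\xi$.
2. For each live $v$ of level $\xi$, live generators $v\ell$ for all letters $\ell$ at $\xi$, and finished generators $v+$ and $v-$.
3. For each shape $\mathfrak p$ at $\xi$ and each $r\in\mathbb R$, a family of live *markers* $u^{\mathfrak p,r}_o$ with templates $\tau(o)$.
4. Finitely many finished markers. For odd $\xi$, these form one family, for one shape $\mathfrak p_\xi$. For even $\xi$, they are $c^i_{\xi,\varepsilon}$ and $d^i_\xi$. Their templates are the roots followed by one fixed tail $t^\xi$ from 0 to $\xi$.

At a limit $\delta$, take all earlier finished generators and all strings $vt$, where $v$ is live of level $\alpha<\delta$ and $t$ is a tail from $\alpha$ to $\delta$.

For a path $w$ from $\xi$, the substitution $e_w$ appends $w$ to live generators of level $\xi$ and fixes finished ones. We write $e^\xi_\pm$ when $w$ is a single sign. The substitution $\pi_\xi$ erases letters and signs at positions $\ge\xi$, and replaces markers created at positions $\ge\xi$ by $\pi_\xi$ of their templates.

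Shapes are transported along tails by $\tau\mapsto e_t\tau$ and $F_o\mapsto F_o^t$. By bookkeeping, we arrange that every shape has a transport among the later $\mathfrak p_\eta$.

Letters and markers are called *items*. Markers have *rank* 0. A letter $\ell$ at $\xi$ has a nonzero integer rank, its functions $\lambda_\ell$, and finitely many *requests*. A letter of positive rank is *high*, and its requests have the form $b\le e_\ell z$. A letter of negative rank is *low*, and its requests have the form $e_\ell z\le b$. Here $z$ is a proper term of level $\xi$, and $b$ is a proper term of level $\xi+1$ whose items at $\xi$ have rank of smaller absolute value than that of $\ell$.

There are fewer than $\kappa$ such data, and we choose position $\xi$ so that each is assigned to a letter. Surplus letters get rank 1, $\lambda=0$ and no requests. Every level has fewer than $\kappa$ terms.

A term is *finished by $\xi$* if its generators are all finished generators of level $\xi$. Let $B_\xi$ be generated by these generators together with the $v\pm$ created at position $\xi$.

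### 3.2. Relations and profiles

We define algebras $R_\gamma$ by recursion on the sort and, within each sort, on $\gamma$. At the same time, each term $z$ of level $\gamma$ gets a *profile* $k\mapsto z\langle k\rangle$ on $K_\gamma$, for each colour that its sort carries.

A shape at $\xi$ is a *diagram* if:

**(D1)** The templates satisfy its inequalities in $R_\xi$, and $\tau(F_o(k))=\tau(o)\langle k\rangle$.

**(D2)** It contains $F_o(k')\le F_o(k)$ for $k<k'$. With $o\le o'$ it contains all $F_o(k)\le F_{o'}(k)$. With $\iota(\bar o)\le o$ it contains all $\bar o\le F_o(k)$.

We retain a marker of the $m$-th sort that comes from a shape only if that shape, restricted to the first $m$ sorts, uses retained generators and is a diagram. Terms containing discarded markers are discarded.

A request at $\xi$ is *granted* if its image under $\pi_\xi$ holds in $R_\xi$ and it holds between the profiles, at every point and in every colour. The relations of position $\xi$ are:

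**(R1)** $e^\xi_-\pi_\xi v\le v\le e^\xi_+\pi_\xi v$ for all generators $v$ of level $\xi+1$.

**(R2)** The granted requests; the inequalities of each shape, for each of its marker families; and $u^{\mathfrak p,r}_o\le u^{\mathfrak p,r'}_o$ for $r<r'$.

**(R3)** $G(e^\xi_+x,a,c)=G(e^\xi_-x,a,c)$ and $H(e^\xi_+x,c)=H(e^\xi_-x,c)$, for $a,c$ in $B_\xi$.

The algebra $R_\gamma$ is presented by the generators of level $\gamma$ and the $e_w$-images of these relations, for all $\xi<\gamma$ and all paths $w$ from $\xi+1$ to $\gamma$. Later sorts do not affect earlier ones, since they can be interpreted trivially.

An element is *final* if it is given by a term in finished markers. Write $U^*$ for the lattice of final elements of type $U$. (Lemma 5(a) identifies them across levels.)

**Values of profiles.** These lie in:

- $\{0,1\}$, for $D^i$ and $D_P$;
- the free bounded lattice on symbols $\Omega_\eta$ $(\eta<\kappa)$, for $C^i_\varepsilon$;
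- $\prod_{\eta<\kappa}R_\eta(X)$, for $Q(X)$;
- the MacNeille completion $\overline{R_\gamma(Y_\varepsilon)}$, for $P(X,A,Y,\varepsilon)$.

We let $e_w$ and $\pi_\xi$ act trivially on the first three.

**Profiles of generators.** A root has values $1,0$ at $-\infty,+\infty$ in positive colours, and $0,1$ in negative colours. The profile of $vw$ is $e_w\circ v\langle\cdot\rangle^w$. Here a sign $\pm$ uses $\lambda=\pm\infty$ in positive colours and $\lambda=\mp\infty$ in negative colours.

A marker has profile $F^\lambda$. In a $P$-sort, $F$ is $F_o$, with indices read as markers of the same family. In other sorts, $F$ is the profile of the template. Live markers use $\lambda=0$. Finished markers use $\lambda=-\sqrt3$ in positive colours and $\lambda=\sqrt2$ in negative colours.

There is one exception. With $s=\emptyset^{t^\eta}$, the marker $c^i_{\eta,\varepsilon}$ takes the value $\Omega_\eta$ at $s^\frown\varrho$ for $-\sqrt3\le\varrho<\sqrt3$.

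Finished generators have no jumps, so their profiles extend canonically to all later levels.

**Profiles of terms.** Lattice operations act pointwise, and
$$(\partial_Pd)\langle k\rangle=d\langle k\rangle,\qquad \iota(y)\langle k\rangle=y,\qquad G(x,a,c)\langle k\rangle=c\langle k\rangle[\Omega_\eta:=\varphi^P_\eta(x,a)].$$
For $H(x,c)$, substitute for $\Omega_\eta$ the tuple with $\pi_\eta x$ at coordinate $\eta$ and 0 elsewhere.

It remains to choose the maps $\varphi^P_\eta$. A *program with threshold $\delta$* is a family of monotone maps $\varphi:R_\gamma(X\times A)\to\overline{R_\gamma(Y_\varepsilon)}$, for $\delta<\gamma<\kappa$, such that:

**(P1)** On proper elements, $\varphi$ has proper values and commutes with all $e_w$ and with $\pi_\xi$ for $\xi>\delta$.

**(P2)** $\varphi(e^\xi_+x,a)=\varphi(e^\xi_-x,a)$ for $\delta\le\xi<\gamma$ and $a$ in $B_\xi$.

**Proposition 4.** Let $X$ have class $i-1$ and $A,Y$ class $i$, and suppose their sorts have been constructed. There are at most $\kappa$ monotone maps $X^*\times A^*\to Y_\varepsilon^*$, and each extends to a program.

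The proof, completed in §6, uses only the sorts already constructed. So on reaching $P$ we can list programs $\psi^P_\beta$ $(\beta<\kappa)$, each extending such a map, with every map represented.

Fix in advance sequences $(\beta_{\eta,P})_P$ of ordinals below $\kappa$, indexed by even $\eta$, in which every sequence occurs cofinally often. Put $\varphi^P_\eta=\psi^P_{\beta_{\eta,P}}$ if its threshold is below $\eta$, and $\varphi^P_\eta=0$ otherwise. Thus:

**(∗)** Given a monotone map $X^*\times A^*\to Y_\varepsilon^*$ for each $P$, there is one $\eta$ for which every $\varphi^P_\eta$ extends the given map.

**Lemma 5.**

(a) The maps $e_w$ and $\pi_\xi$ are homomorphisms, $\pi_\xi e_w=\mathrm{id}$ for paths $w$ from $\xi$, and
$$e^\xi_-\pi_\xi z\le z\le e^\xi_+\pi_\xi z.$$
If $a,c$ are in $B_\xi$, then $G(x,a,c)$ and $H(x,c)$ lie in $B_\xi$ and depend on $x$ only through $\pi_\xi x$.

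(b) A proper term has step-function profiles, with
$$(e_wz)\langle\cdot\rangle=e_w\circ z\langle\cdot\rangle^w,\qquad (\pi_\xi z)\langle k\rangle=\pi_\xi(z\langle k\rangle)\quad(k\in K_\xi).$$
In a $P$-sort the values are proper, and final if $z$ is final. Positive profiles are decreasing and admissible. A negative profile is constant, or is the indicator of a set $\{k>s\}$ or $\{k\ge s^\frown\sqrt2\}$. In the first of these two forms it jumps at $s$.

(c) Each map $z\mapsto z\langle k\rangle$ is a well-defined lattice homomorphism.

*Proof.* (a) The map $e_w$ takes defining relations to defining relations. The relations of position $\zeta$ become true under $\pi_\zeta$, so the projections are homomorphisms. For generators, the displayed inequality follows from (R1) by induction on the position of creation. It passes to terms by monotonicity. The last assertion follows from it and (R3).

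(b) Use induction on terms and (P1). Values at points of $K_\xi$ involve only symbols $\Omega_\eta$ with $\eta<\xi$. So do all values of terms in $B_\xi$.

(c) The clauses for profiles interpret the sort in its lattice of values, with monotone operators. So we need only check the relations. Relation (R3) follows from (P2) and the last remark. Relation (R2) follows from (D1), (D2) and the definition of granting.

For (R1), let $k$ be in the cone of $s\in N_\xi$. Then $\pi_\xi(v\langle k\rangle)$ lies between the one-sided limits at $s$ of the profile of $\pi_\xi v$. The profiles of $e^\xi_-\pi_\xi v$ and $e^\xi_+\pi_\xi v$ take at $k$ the value $e^\xi_-$ of the smaller limit and $e^\xi_+$ of the larger limit. Now apply (a). Points of $K_\xi$ are handled in the same way. By (b), all these inequalities survive $e_w$. ∎

We shall also use the following consequence of (T1). For a proper $z\in R_\gamma$ and a tail $g$ ending at $\gamma$, the set
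$$\Delta(z)=\{\xi:\pi_{\xi+1}z\ne e_{g(\xi)}\pi_\xi z\}$$
is finite. If $[\xi,\zeta)$ misses it, then $\pi_\zeta z=e_{g\restriction[\xi,\zeta)}\pi_\xi z$.

### 3.3. Realizations and domains

A *realization* of a diagram at $\xi$ is a family $x=(x_o)$ in some $R_\gamma$ that satisfies its inequalities and has
$$\pi_\xi x_o=\tau(o),\qquad x_o\langle k\rangle=x_{F_o(k)}\quad(k\in K_\xi).$$

Every proper tuple $z\in R_\gamma$ *generates* a diagram at each $\xi\le\gamma$. Close its entries under taking values of $P$-profiles at points of $K_\xi$, and list all true inequalities of the two permitted forms. The resulting finite family $\hat z$ realizes this diagram.

A proper pair $(a,b)$ of sorts $P,D_P$ is *closed* if $\iota(a\langle k\rangle)\le a$ whenever $b\langle k\rangle=1$. The value $a\langle k\rangle$ is then the same for all these $k$. Closedness is preserved by projections, by transport along tails, by meets, and by lowering $b$. The least closed pair above $(a,b)$ is
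$$\bigl(a\vee\iota(\max\{a\langle k\rangle:b\langle k\rangle=1\}),\ b\bigr),\tag{1}$$
with no change if the set is empty.

A *domain* $Z$ is either a finite product of sorts from two consecutive classes, or the closed pairs in some $P\times D_P$. Write $Z_\gamma$ for its proper tuples in $R_\gamma$, and $Z^*$ for its final tuples.

A *$Z$-diagram* has a distinguished tuple of indices of the sorts of $Z$, its *base*, from which all indices are reached through the functions $F_o$. For a domain of closed pairs, with base $(a,b)$, it must also contain $\iota(F_a(k))\le a$ whenever $\tau(b)\langle k\rangle=1$.

In a $Z$-diagram, no colour is carried with both signs, except for the colour $P$ of a domain of closed pairs. That colour is carried only by $a$ and $b$. Indeed, the other indices have earlier sorts, of the class and parity $\varepsilon$ of $P$, whereas $C^i_\varepsilon$ has parity $1-\varepsilon$.

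**Lemma 6.**

(a) The diagram at $\xi$ generated by a proper $z\in R_\xi$ has a final realization. If $z$ contains a closed pair, the corresponding pair is closed. In particular, $\pi_\xi Z^*=Z_\xi$.

(b) Let $x$ realize a diagram $\mathfrak p$ at $\xi$, and let $u=u^{\mathfrak p,0}$. An inequality between polynomials with coefficients finished by $\xi$ that holds at $u$ also holds at $x$.

*Proof.* (a) A transport of the diagram is a diagram, and some transport is a $\mathfrak p_\eta$. Take its finished markers. Closedness survives the last step because $-\sqrt3<\sqrt2$.

(b) Fix $B_\xi$ and send every $u^{\mathfrak p,r}$ to $x$. Send any other generator $v$ of level $\xi+1$ to $e^\xi_+\pi_\xi v$ if it ends in a high letter, and to $e^\xi_-\pi_\xi v$ otherwise. By Lemma 5(a), this preserves the relations of $R_{\xi+1}$. ∎

## 4. Lifting and continuity

**Lemma 7 (lifting).** Let $x$ be a final realization, finished by $\gamma$, of a $Z$-diagram at $\delta<\gamma$, with base in $Z^*$. Let $g$ be a tail from $\delta$ to $\gamma$, and let $\Phi\subseteq[\delta,\gamma)$ be a finite set containing $\delta$ and $\Delta(x)$. Let $z=(z_o)$ be a proper family in $R_\delta$ with $z_o\langle k\rangle=z_{F_o(k)}$.

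(a) If $\pi_\delta x\le z$, there is a tail $t$, equal to $g$ off $\Phi$, with $x\le e_tz$. For $\xi\in\Phi$, the letter $t(\xi)$ is high, can have arbitrarily large rank, and has exactly the requests
$$\pi_{\xi+1}x_o\le e_{t\restriction\xi+1}z_o.$$

(b) The dual holds if $z\le\pi_\delta x$. For a domain of closed pairs, we assume here that $F_a$ does not jump where $z_b$ does.

*Proof.* (a) We choose the functions $\lambda$ so that for each $o$, each colour and each $k\in K_\gamma$, some $k'\in K_\delta$ satisfies
$$(e_tz_o)\langle k\rangle=e_t(z_o\langle k'\rangle),\qquad x_o\langle k\rangle\le x_o\langle k'\rangle.\tag{2}$$
This is automatic unless $k$ lies in the cone of an $s\in N_\delta$ at which both profiles jump on $K_\delta$.

For a colour carried only positively, take $\lambda_{t(\delta)}$ so large that, in every cone, all profiles of $x$ reach their right limits before it. For a colour carried only negatively, take it sufficiently negative.

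For the colour of a closed pair $(x_a,x_b)$, a large value works except in a cone where $x_b$ changes. Suppose it changes at $s_1^\frown\sqrt2$, where $s_1\in N_\zeta$ and $\zeta\ge\delta$. Then $\zeta\in\Phi$, and at positions outside $\Phi$ the sequence $s_1$ follows the functions $\lambda_{g(\xi)}$. So we can steer $(s_1\restriction\delta)^t$ through $s_1^\frown\varrho$, for a rational $\varrho<\sqrt2$.

By admissibility, we may take $\varrho$ so that the profile of $x_a$ is constant on an interval around both points. To the left of the steered sequence, $x_b$ has value 0. To its right, $x_a$ has its least value, by closedness. This gives (2).

Now use induction on $\xi$, and then on the sort. The projection of each request holds by the preceding steps. By (2), its inequality between profiles reduces to requests of earlier sorts, or to $\pi_\delta x\le z$. So all requests are granted.

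(b) Reverse the inequality in (2), and reverse the choices of large and small values. For the colour of a closed pair, use a very negative value, except at the jump of $z_b$, where we use a very positive one. ∎

Fix a domain $Z$, a product $Y$ of sorts of one class, and a monotone map $f:Z^*\to Y^*$.

**Lemma 8.** There is a club $\mathcal C$ of limit ordinals $\delta$ for which $f_\delta(\pi_\delta x)=\pi_\delta f(x)$ defines a monotone map on $Z_\delta$.

Say that a tail $t$ from $\alpha$ to $\beta$ *decides* $z\in Z_\alpha$, with value $T$, if $f_\delta(e_{t'}e_tz)=e_{t'}T$ for every tail $t'$ from $\beta$ to a point $\delta\in\mathcal C$. The tails deciding $z$ form a dense open set.

*Proof.* We first show that every sequence $(x^\delta)_{\delta<\kappa}$ in $Z^*$ has $\delta<\delta'$ with $x^\delta\le x^{\delta'}$.

For limit $\delta$, write $\pi_\delta x^\delta=e_{g_\delta}z$, with $z$ of some level $\alpha<\delta$. By Fodor's lemma, fix $\alpha$ and $z$. Take $t_0$ as in (T2), and $\delta$ with $g_\delta\supseteq t_0$. Lemma 7(a) gives $t$ with $x^\delta\le e_te_{t_0}z$. Choose $\delta'>\delta$ with $g_{\delta'}\supseteq t_0t$. Then $x^\delta\le\pi_{\delta'}x^{\delta'}$, and Lemma 5(a) gives $x^\delta\le x^{\delta'}$.

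So every up-set of $Z^*$ is generated by fewer than $\kappa$ elements. Choose such generators for each set $\{x:y\le\pi_\alpha f(x)\}$, where $y\in R_\alpha(Y)$. For a club of $\delta$, those with $\alpha<\delta$ are finished by $\delta$. For such $\delta$, the inequality $\pi_\delta x\le\pi_\delta x'$ implies $\pi_\alpha f(x)\le\pi_\alpha f(x')$ for all $\alpha<\delta$. By finiteness of $\Delta$, it implies $\pi_\delta f(x)\le\pi_\delta f(x')$.

Given $z\in Z_\alpha$, choose tails $g_\delta$ from $\alpha$ to each larger $\delta\in\mathcal C$. By Fodor's lemma, $f_\delta(e_{g_\delta}z)$ is the transport along $g_\delta$ of one fixed element, for stationarily many $\delta$. Since $\pi_\delta f_{\delta'}=f_\delta\pi_\delta$, a sufficiently long tail given by (T2) decides $z$. Applying this to each $e_tz$ gives density. Openness is clear. ∎

The next lemma plays the order of the reals against a well-order, as in Sierpiński's colouring.

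Fix a tail $t$ from $\alpha$ to $\beta$. For a proper tuple $V\in R_\beta$, put $V|\xi=e_{t\restriction[\xi,\beta)}\pi_\xi V$. A monotone map $\theta$ on these tuples is *$E$-flat* if $\theta(V|\xi+1)=\theta(V|\xi)$ for all $V$ and all $\xi\in E$.

**Lemma 9.** Let $(V^r)_{r\in\mathbb R}$ be increasing. There are an uncountable $S\subseteq\mathbb R$ and a finite $E\subseteq[\alpha,\beta)$ such that, for every $E$-flat $\theta$ and all $r<r'$ in $S$,
$$\theta(V^r|\alpha)\le\theta(V^{r'}),\qquad\theta(V^r)\le\theta(V^{r'}|\alpha).$$

*Proof.* We prove this for $(V^r|\eta)$ by induction on $\eta\in[\alpha,\beta]$, with $S$ inside any given uncountable set. The case $\eta=\alpha$ is trivial. To pass from $\eta$ to $\eta+1$, add $\eta$ to $E$.

Let $\eta$ be a limit, and put $\Delta_r=\Delta(V^r)\cap\eta$. Choose $\xi<\eta$ and an uncountable $S_1$ on which $|\Delta_r\setminus\xi|\le n$, with $n$ as small as possible. Then for each $\zeta<\eta$, only countably many $r\in S_1$ have $\Delta_r$ meeting $[\xi,\zeta)$.

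The induction hypothesis for $\xi$ gives $S_2\subseteq S_1$ and $E$. Choose an uncountable $S\subseteq S_2$ with uncountably many points of $S_2$ between any two of its points.

Given $r<r'$ in $S$, take $\zeta\in[\xi,\eta)$ above $\Delta_r\cup\Delta_{r'}$. Take $q\in S_2\cap(r,r')$ with $\Delta_q\cap[\xi,\zeta)=\emptyset$. Then
$$V^r|\eta=V^r|\zeta\le V^q|\zeta=V^q|\xi\le V^{r'}|\zeta=V^{r'}|\eta.$$
Combine this with $\theta(V^r|\alpha)\le\theta(V^q|\xi)\le\theta(V^{r'}|\alpha)$. ∎

## 5. Monotone maps are piecewise polynomial

In this section and the next, polynomials may use all the operators. For a realization $x$, we write $f(x)$ for the value of $f$ at its base.

**Theorem 10.** There is $\delta<\kappa$ with the following property. For every $Z$-diagram $\mathfrak p$ at $\delta$, there is a polynomial $p$, with coefficients finished by $\delta$, such that $f(x)=p(x)$ for all final realizations $x$ of $\mathfrak p$ with base in $Z^*$.

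*Proof.* It suffices to find $\delta$ at which any *two* such realizations share a polynomial. Indeed, Lemma 6(a) gives such a realization $x'$ with $\pi_{\delta+1}x'=u^{\mathfrak p,0}$. By Lemma 6(b), polynomials that agree at $x'$ agree at all realizations.

Suppose, then, that every limit $\delta$ has a diagram $\mathfrak p^\delta$ with two realizations that share no polynomial.

**Step 1: supports.** For each $\delta$, fix terms in finished markers for the two realizations and their $f$-values. Choose $\gamma>\delta$ by which they are finished, and a tail $g$ from 0 to $\gamma$.

We choose a finite $\Phi\subseteq[\delta,\gamma)$ containing $\delta$, and declare some items at positions in $\Phi$ *kept*. A proper term is *clean* if each of its items at a position $\xi\ge\delta$ is either $g(\xi)$ or kept. We require:

- The fixed terms are clean.
- At $\xi\in\Phi$ we keep $g(\xi)$, the finished markers, finitely many other letters, and all live markers of finitely many shapes.
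- The templates of kept markers and the requests of kept letters are clean.

To achieve this, work downwards from the highest position needed. The process stops because positions, and absolute values of ranks within a position, decrease.

Only finitely many terms are involved. By (T1) and admissibility, there is $\alpha_0<\delta$ such that their items at positions $\xi\in[\alpha_0,\delta)$ are all $g(\xi)$, and $\mathfrak p^\delta$ is the transport along $g$ of a $Z$-diagram at $\alpha_0$. From now on, cleanness includes this condition on $[\alpha_0,\delta)$.

By Fodor's lemma, fix $\alpha_0$ and that diagram. By (T2), after increasing $\alpha_0$, every tail from $\alpha_0$ is followed by $g$ for arbitrarily large $\delta$.

**Step 2: candidate polynomials.** For each limit $\alpha>\alpha_0$, fix a tail $q_\alpha$ from $\alpha_0$ to $\alpha$. Transport the diagram along it, and let $u^r$ $(r\in\mathbb R)$ be its live marker families.

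Choose $\delta_0\in\mathcal C$ above $\alpha$, and a tail $t_1$ from $\alpha+1$ to $\delta_0+1$ whose last letter has all $\lambda=0$. Put $\tilde u^r=e_{t_1}u^r$, with one change for a domain of closed pairs. In that case, meet the entry $e_{t_1}u^r_b$ with the generator obtained by changing its last letter to one with all $\lambda=1$.

By Lemma 8 and (T3), extend $t_1$ to a tail $t_\alpha$ whose added part decides the bases of all $e_{t_1}u^r$ and all $\tilde u^r$. Call the values $T^r$ and $V^r$, respectively. They increase with $r$. The two bases have the same projection to $\delta_0\in\mathcal C$, so
$$U^r:=\pi_{\alpha+1}T^r=\pi_{\alpha+1}V^r.$$

Apply Lemma 9 to $(T^r,V^r)$ along $t_\alpha$, obtaining $S$ and $E$. Add $\delta_0$ to $E$. Call an item at $\alpha$ *dangerous* if it occurs in the term $\pi_{\alpha+1}\tau$, for the template $\tau$ of a finished marker at a position in $E$. There are finitely many dangerous items. Choose an interval $I$ containing points $r^-<r^0<r^+$ of $S$, such that no $u^r_o$ with $r\in I$ is dangerous.

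Give the sign $+$ to the high letters at $\alpha$ and to the $u^r_o$ with $r$ above $I$. Give the sign $-$ to all other items at $\alpha$, except the $u^r_o$ with $r\in I$.

Take a proper term for $U^{r^0}$. Replace each $u^r_o$ with $r\in I$ by a variable indexed by $o$. Replace every other generator $v$ having an item at $\alpha$ by $e^\alpha_\pm\pi_\alpha v$, according to its sign. Call the resulting polynomial $p_\alpha$.

Choose a high letter $\ell_\alpha$ and a low letter $\ell'_\alpha$ at $\alpha$, with all $\lambda=0$ and with the respective requests
$$u^{r^+}_o\le e_{\ell_\alpha}\tau(o),\qquad e_{\ell'_\alpha}\tau(o)\le u^{r^-}_o.$$
These are granted, by induction on sorts. By taking ranks of large absolute value, we ensure that neither letter is dangerous or occurs in the term for $U^{r^0}$.

For some $\alpha_1<\alpha$, every generator in $p_\alpha$ is either finished by $\alpha_1$ or has the form $e^\alpha_\pm e_{q_\alpha\restriction[\alpha_1,\alpha)}v$, with $v$ of level $\alpha_1$. By Fodor's lemma, fix $\alpha_1$ and this description of $p_\alpha$. By (T2), there are two such ordinals $\alpha<\alpha'$ with $q_{\alpha'}\supseteq q_\alpha\ell_\alpha t_\alpha$.

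By Step 1, choose $\delta$ for which $g$ follows $q_{\alpha'}\ell'_{\alpha'}t_{\alpha'}$ below $\delta$. Let $x$ be either of its two realizations, and put $y=f(x)$. We shall prove $y=p_\alpha(x)$, a contradiction.

**Step 3: a substitution.** Use the objects chosen for $\alpha$, and write $\ell=\ell_\alpha$.

The transport $z$ of $\tilde u^{r^+}$ along $g$ to level $\delta$ satisfies $z\le\pi_\delta x$. For closed pairs, the jumps of $F_a$ have entry 0 at $\delta_0$, whereas a jump of $z_b$ has entry 1. So Lemma 7(b) applies. Choose its new letters not to be kept.

Let $t$ be the tail from $\alpha+1$ to $\gamma$ that follows $g$ up to $\delta$ and then follows the tail from Lemma 7(b). By Lemma 8,
$$\text{the transport of }V^{r^+}\text{ along }t\text{ is at most }y.\tag{3}$$

For an item $m$ at a position $\xi\in(\alpha,\gamma)$, define $\bar m$ as follows.

- If $\xi\in E$, then $\bar m=-$ for finished markers, and $\bar m=g(\xi)$ otherwise.
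- If $\xi\in\Phi$, then $\bar m=m$ when $m$ is kept or equals $t(\xi)$. Otherwise $\bar m=+$ for high letters and $\bar m=-$ for the rest.
- At other positions, $\bar m$ is $+$, $g(\xi)$ or $-$, according as the rank of $m$ is greater than, equal to, or less than that of $g(\xi)$.

For a path $w$ to $\gamma$, obtain $\bar w$ by applying this rule to its letters and cutting after the first sign. Obtain $w^0$ from $\bar w$ by replacing the first letter $t(\xi)$ with $\xi\in\Phi$, if there is one, by $+$ and cutting there.

For each path $w$ from a level $\xi>\alpha$ to $\gamma$, we define a substitution $h_w$ from terms of level $\xi$ into $R_\gamma$.

At level $\alpha+1$, it fixes the generators of $B_\alpha$. Call the generators ending in $\ell$, and the $u^r_o$ with $r\in I$, *active*. Any other generator $v$ goes to $e^\alpha_\pm\pi_\alpha v$, with its sign from Step 2.

If $\bar w$ ends in a sign $\pm$ at a position below $\delta$, an active $v$ goes to $e^\alpha_\pm\pi_\alpha v$. Otherwise, a generator $v$ ending in $\ell$ goes to $e_{w^0}v$, and for $r\in I$ we put
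$$h_w(u^r_o)=\begin{cases}x_o&\bar w=t,\\ e^\zeta_+\pi_\zeta x_o&\bar w\text{ first differs from }t\text{ at }\zeta,\text{ and }\bar w(\zeta)=+,\\ e^\zeta_-\pi_\zeta x_o&\bar w\text{ first differs from }t\text{ at }\zeta,\text{ and }\bar w(\zeta)\ne+.\end{cases}$$

At later levels, put $h_w(e_{w'}v)=h_{w'w}(v)$, where anything after a sign is ignored. A kept marker $m$ goes to $e_{w^0}m$. Any other marker $m$, with template $\tau$, goes to $h_{\bar mw}(\tau)$.

These substitutions have four properties.

**(H1)** $h_w$ depends only on $\bar w$. On finished generators it does not depend on $w$.

**(H2)** Put $\xi^*=\alpha$ if $\xi<\delta$, and $\xi^*=\xi$ otherwise. On terms of level $\xi$ we have $h_-\le h_w\le h_+$. Moreover, $h_-$ and $h_+$ take values in $B_{\xi^*}$, and $\pi_{\xi^*}h_-=\pi_{\xi^*}h_+$.

**(H3)** On clean terms of level at least $\delta$, we have $h_w=e_{w^0}$.

**(H4)** For $\xi\ge\delta$, a path $w$ from $\xi$, and $r\in I$,
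$$h_{(t\restriction\xi)w}(u^r_o)\le e_{w^0}\pi_\xi x_o.$$

Properties (H1) and (H3) follow directly from the definition.

For (H2), unwind the recursion. This expresses $h_w(v)$ as a fixed term in elements $h_{w'w}(v_0)$, where $v_0$ has level $\alpha+1$ or is a kept marker. Each such element either is independent of $w$ and lies in $B_{\xi^*}$, or satisfies
$$h_{w'\pm}(v_0)=e^{\xi^*}_\pm\pi_{\xi^*}h_{w'w}(v_0).$$
Now use Lemma 5(a).

For (H4), let $\zeta\ge\xi$ be the first position that lies in $\Phi$ or at which $\bar w$ has a sign. If there is none, both sides equal $x_o$. Otherwise both sides project to $\pi_\zeta x_o$. If $\bar w(\zeta)$ is $+$ or $t(\zeta)$, the right side is $e^\zeta_+\pi_\zeta x_o$. In all other cases the left side is $e^\zeta_-\pi_\zeta x_o$. This proves (H4).

**Step 4: every $h_w$ is a homomorphism.** First consider level $\alpha+1$. On the copy of $R_\alpha$ given by any letter or sign, $h_w$ is transport along a path. So relations of earlier positions are preserved. Since $h_w$ fixes $B_\alpha$ and $\pi_\alpha h_w=\pi_\alpha$, so are (R1) and (R3) at $\alpha$.

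Each marker family goes to a family satisfying its inequalities, and the images increase with $r$. The requests of $\ell$ become equalities if $\bar w$ ends below $\delta$. Otherwise they follow from (H4) at $\delta$. Other high letters go to $+$ and low letters go to $-$, so their requests hold.

Proceed by induction on the level. It suffices to check the relations of a position $\xi>\alpha$, knowing that all $h_{w'}$ on $R_\xi$ are homomorphisms.

Relation (R1) follows from (H2), and from (H3) for kept markers. Relation (R3) follows from (H2) and Lemma 5(a). For (R2), recall that each relation becomes true under $\pi_\xi$. There are three cases.

*Case $\xi\in E$.* On proper terms of level $\xi+1$,
$$h_w=h_{g(\xi)w}\circ\pi_\xi.\tag{4}$$
This needs checking only for a finished marker at $\xi$. No active generator occurs in $\pi_{\alpha+1}$ of its template, because no dangerous item is active. Hence the image of that template does not depend on the path. So (4) holds, and it gives (R2).

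*Case $\xi\notin E\cup\Phi$.* All markers receive the same sign, so their relations hold. In a granted request $b\le e_mz$, all items of $b$ at $\xi$ have smaller rank than $m$. By (H2),
$$h_w(b)\le h_{\bar mw}(\pi_\xi b)\le h_{\bar mw}(z)=h_w(e_mz).$$
Low letters are dual.

*Case $\xi\in\Phi$.* Relations of kept items hold by (H3). By (4) at $\delta_0$, the images of $\tilde u^{r^+}$ and $e_{t_1}u^{r^+}$ coincide. So the requests of $t(\xi)$ hold by (H4). Other high letters go to $+$, while other low letters and all markers of other shapes go to $-$. Their relations hold as before.

**Step 5: conclusion.** Let $h$ be the endomorphism of $R_\gamma$ given by the empty path. By (H3), it fixes $x$ and $y$. By (4), transport along $t$ followed by $h$ is $E$-flat. Lemma 9 and (3) therefore give
$$p_\alpha(x)=h_t(U^{r^0})\le h(y)=y.$$

Repeat Steps 3 and 4 dually at $\alpha'$. Use $\ell'_{\alpha'}$, $e_{t_1}u^{r^-}$, $T^{r^-}$ and Lemma 7(a). Interchange the two signs in the definitions of $w^0$ and of the displayed value $h_w(u^r_o)$, which reverses (H4). The same checks, and the other inequality of Lemma 9, give
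$$y\le p_{\alpha'}(x).$$

Apply the original $h$ to this inequality. It fixes the generators finished by $\alpha_1$. The other generators of $p_{\alpha'}$ pass through $\ell$ at $\alpha$, follow $g$, and end in a sign at $\alpha'<\delta$. So $h$ sends them to the corresponding generators of $p_\alpha$. Hence $y\le p_\alpha(x)$, and $y=p_\alpha(x)$. ∎

## 6. Completing the recursion

**Lemma 11.** Let $p$ have values in class $j$ and coefficients in $B_\xi$, and let $\pi_\xi x=\pi_\xi x'$. Suppose that, for some class $l$, the entries of $x$ of class $l$ lie in $B_\xi$, and $x,x'$ agree in the classes $l,l+1,\dots,j$. Then $p(x)=p(x')$.

*Proof.* Every subterm has the same $\pi_\xi$-image at $x$ and at $x'$. By induction and Lemma 5(a), every subterm of class $l$ has the same value at both, and this value lies in $B_\xi$. Agreement then passes to the classes $l+1,\dots,j$, since operators use only their own class and the preceding one. ∎

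**Corollary 12.** Let $f$ have values in class $j$, and let $\delta$ be as in Theorem 10. Then $f$ depends on its arguments outside the classes $j-1,j$ only through $\pi_\delta$.

*Proof.* Two tuples of $Z^*$ with the same projection are bases of realizations of a common $Z$-diagram. To see this, take as indices the pairs of corresponding iterated profile values, and list the inequalities true in both. If the tuples agree in the classes $j-1,j$, so do these realizations. One of the classes $j-2,j-1,j$ does not occur in $Z$. Use it as $l$ in Lemma 11. ∎

*Proof of Proposition 4.* Let $Z=X\times A$. A monotone map $f$ is determined by $\delta$ and the polynomials in Theorem 10. So there are at most $\kappa^{<\kappa}=\kappa$ such maps.

Fix $f$. For *any* realization $x$ of a $Z$-diagram at $\delta$, with polynomial $p$, put $\varphi(x)=p(x)$. We claim that this depends only on the base, and monotonically.

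Suppose the base of $x$ is below that of $x'$. Take the disjoint union of their diagrams, with all permitted inequalities that are true of $(x,x')$. By Lemma 5, this is a diagram. Its markers $(u,u')$ are projections of final elements, by Lemma 6(a). Monotonicity of $f$ gives $p(u)\le p'(u')$. Lemma 6(b) gives $p(x)\le p'(x')$, as claimed.

Call a tuple *tame* if it is $e_wz$ for a proper $z$ of level at least $\delta$. It is the base of the realization $e_w\hat z$. So $\varphi$ is defined and monotone on tame tuples, and has the commutation properties in (P1). It takes proper tuples to proper tuples, because these are projections of final tuples.

We extend $\varphi$ to all of $R_\gamma(X\times A)$. Write $(x,a)\sqsubseteq(x',a')$ if $(x,a)\le(x',a')$, or if for some $\xi\in[\delta,\gamma)$,
$$\pi_\xi x\le\pi_\xi x'\quad\text{and}\quad a\le a_0\le a'\ \text{ for some }a_0\text{ in }B_\xi.\tag{5}$$
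This is a preorder. We check that $\varphi$ preserves it on tame tuples.

Assume (5), and let $(\hat x,\hat a)$ be the realization just described. If its path $w$ ends in a sign at a position $\le\xi$, put $\hat a_1=\hat a$. Otherwise put $\hat a_1=e^\xi_+\pi_\xi\hat a$. In either case $\hat a\le\hat a_1$, and $\hat a_1$ lies in $B_\xi$.

Its base $a_1$ satisfies $a_1\le a_0$. In the second case, this follows by applying to $\pi_{\xi+1}a\le a_0$ the endomorphism of $R_{\xi+1}$ that fixes $B_\xi$ and sends every other generator $v$ to $e^\xi_+\pi_\xi v$.

The two halves of the diagram lie in different classes, so $(e^\xi_-\pi_\xi\hat x,\hat a_1)$ is again a realization. Its base is below $(x',a')$. By Lemma 11,
$$\varphi(x,a)\le p(\hat x,\hat a_1)=p(e^\xi_-\pi_\xi\hat x,\hat a_1)\le\varphi(x',a').$$

Now put $\varphi(z)=\bigvee\{\varphi(z_0):z_0\sqsubseteq z,\ z_0\text{ tame}\}$. This is a monotone extension, and it satisfies (P2). ∎

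All sorts are now constructed.

## 7. Finitely many operations suffice

Let $L_i$ consist of disjoint, mutually incomparable copies of the lattices $U^*$, for the types $U$ of class $i$, together with new bounds $\bot,\top$. A *cell* in a product of the $L_i$ is a product of such summands.

We specify an operation by monotone maps on some cells. Its value is $\bot$ on all other cells and whenever an argument is $\bot$. In the remaining cases its value is $\top$. Such operations are monotone. The *basic operations*, for each $j$, are:

- **pair** and **join**, from $L_j^2$ to $L_j$. They give $(u,v)\in(U\times V)^*$, and $u\vee v$ within one summand.
- **read**$(x,c)=H(x,c)$, from $L_{j-1}\times L_j$ to $L_j$.
- **code**$_\varepsilon(x,a,c,\nu)$, on the cells $X\times A\times C^j_\varepsilon\times M^j$. It is $G(x,a,c)\in P(X,A,Y,\varepsilon)^*$ if $\nu$ is the atom of a type $Y$ of class $j$. It is $\top$ if $\nu=1$, and $\bot$ otherwise.
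- **name**$:L_j\to L_{j+1}$. It sends the summand $U^*$ to the atom of $U$ in $M^{j+1}$.
- **key**$(\nu,d)$, on $M^{j+1}\times D^{j+2}$. It is $\partial_Pd$ if $\nu$ is the atom of a $P$-sort $P$ of class $j$. It is $\top$ if $\nu=1$, and $\bot$ otherwise.
- **out**$:L_j\to L_j$. It sends $a\in P(X,A,Y,\varepsilon)^*$ to $a\langle+\infty\rangle$, padded with zeros to an element of $Y^*$.
- **top**$:L_j\to L_j$, which is $\bot$ on all cells.

Each basic operation involves at most two consecutive classes.

Let $W_j\subseteq L_j\times L_{j+2}$ consist of all closed final pairs, all pairs with an entry $\bot$, and $(\top,\top)$. Every pair $(a,b)$ has a least member of $W_j$ above it. Write $\mathrm{cl}(a,b)$ for its first entry. An *expression* is a composition of basic operations, the maps $\mathrm{cl}$, and constants.

**Proposition 13.** Let the sets $Z_m$ be either distinct cells in a product of copies of $L_{i-1}$ and $L_i$, or the sets of closed final pairs for the $P$-sorts of class $i$. For any monotone maps $f_m:Z_m\to L_j$, one expression agrees with every $f_m$.

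*Proof.* Let $\nu_m(z)\in M^j$ name the summand containing $f_m(z)$, with values $0,1$ for $\bot,\top$. For a type $Y$, let $f_{m,Y}(z)$ be $f_m(z)$ if this lies in $Y^*$, be $1$ if it is $\top$, and be $0$ otherwise. These countably many maps are monotone and determine $f_m$.

*Case 1: all variables have class $j-1$ or $j$.* By pairing, and adding a constant if necessary, we may assume that the cells have the form $X^*\times A^*$. For even $\eta$, put
$$z_\varepsilon=\mathbf{code}_\varepsilon(x,a,c^j_{\eta,\varepsilon},\nu),\qquad y_\varepsilon=\mathbf{out}\bigl(\mathrm{cl}(z_\varepsilon,\mathbf{key}(\mathbf{name}(z_\varepsilon),d^{j+2}_\eta))\bigr),$$
and $\mathrm{run}_\eta(x,a,\nu)=\mathbf{join}(y_0,y_1)$.

Suppose $\nu$ names $Y$, and let $P=P(X,A,Y,\varepsilon)$. The profile of the key first takes the value 1 at $s^\frown\sqrt2$, where $s=\emptyset^{t^\eta}$. At that point $z_\varepsilon$ has the value $\varphi^P_\eta(x,a)$. By (1), this value, padded with zeros, is $y_\varepsilon$. For $\nu=0,1$ the result is $\bot,\top$, respectively.

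By (∗), one $\eta$ codes all the $\nu_m$, and one $\eta'$ codes all the $f_{m,Y}$. Let $\nu_0$ be the atom naming $M^j$. The required expression is
$$\mathrm{run}_{\eta'}(x,a,\mathrm{run}_\eta(x,a,\nu_0)).$$

*Case 2: some variables have other classes.* By Corollary 12, there is one $\delta$ such that all $f_m$ depend on these variables only through $\pi_\delta$.

We can move this information to the next class. Take an even $\eta\ge\delta$, and let $k=s^\frown\sqrt2$ as above, in the colour $Q(X)$. The $\eta$-th coordinate of $H(x,c_{\eta,0})\langle k\rangle$ is $\pi_\eta x$. So a monotone map $Q(X)^*\to X_\delta$ recovers $\pi_\delta x$ from $\mathbf{read}(x,c_{\eta,0})$. This map factors monotonically through $\pi_{\eta+1}$, so the step can be repeated with larger ordinals.

After at most three steps we reach class $j$, and distinct summands go to distinct summands. By Case 1, it now suffices to express each $f_m$ through a monotone map on the *full* product in which the relevant factors $X^*$ are replaced by $X_\delta$.

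For a cell, the induced map works. If $\pi_\delta x\le\pi_\delta x'$, then $x\wedge x'$ has the projection of $x$ and lies below $x'$.

For closed pairs, let $\bar a$ be the first entry of (1), with $k$ restricted to $K_\delta$. It depends monotonically on $a$ and $\pi_\delta b$, and equals $a$ if $(a,b)$ is closed.

Suppose $j\in\{i,i+1\}$. Given a final $a$ and $q\in(D_P)_\delta$, choose a final $b$ with $\pi_{\delta+1}b=e_\ell q$, where $\lambda_\ell$ is sufficiently large. Then $(\bar a,b)$ is closed. Indeed, if $b\langle k\rangle=1$ in the cone of $s\in N_\delta$, then $q\langle s^+\rangle=1$ and $\bar a\langle k\rangle=\bar a\langle s^+\rangle$. Send $(a,q)$ to $f_m(\bar a,b)$. This does not depend on the choice of $b$. It is monotone, as one sees by replacing $b$ with $b\wedge b'$.

Suppose $j\in\{i+2,i+3\}$. Given $q\in P_\delta$ and a final $b$, choose a final $a_0$ with $\pi_{\delta+1}a_0=e_\ell\bar q$, where $\lambda_\ell$ is sufficiently negative. Whenever $b\langle k\rangle=1$, we then have $\pi_\delta(a_0\langle k\rangle)\le\bar q\langle k'\rangle$ for some $k'\in K_\delta$ with $b\langle k'\rangle=1$. So $a=\mathrm{cl}(a_0,b)$ has projection $\bar q$. Send $(q,b)$ to $f_m(a,b)$. This is well defined. It is monotone, as one sees by replacing $a$ with $a\wedge a'$. ∎

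## 8. The lattice

We take finitely many *ports*, each carrying a bounded lattice, and finitely many *wires*. A wire is a set of ports together with a set of permitted tuples on them. Give each unary basic operation a dummy argument, with value $\bot$ when that argument is $\bot$ and the old value otherwise.

- There is a *main* port for each $L_i$.
- Each basic operation $\sigma$ has fresh ports for its arguments and its value. They form a wire permitting the tuples $(\bar x,y)$ with $\sigma(\bar x)\le y$.
- Each $W_i$ is a wire on two fresh ports.
- Each fresh port is linked to the main port with the same lattice. The linking wire has a third port of its own, carrying $\{\bot,\top\}$. It permits $(x,x',s)$ if $s=\bot$ or $x=x'$.
- Three further two-element ports each form a wire alone.

Two wires share at most one port. Each wire permits all tuples with at most one entry different from $\bot$. Its permitted tuples are closed under meets, and every tuple has a least permitted tuple above it.

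Let $L$ consist of the tuples over all ports that are supported in a single wire and permitted there, together with the all-$\top$ tuple $1$. This is a lattice with pointwise meets. A join is computed by closure in a wire containing both supports. If there is no such wire, the join is $1$.

Identify an element at a port $p$ with the tuple having only that entry, and write $\top_p$ for the top at $p$.

**Expressions are lattice polynomials.** If $p,p'$ are linked with third port $s$, then $x\mapsto(x\vee\top_s)\wedge\top_{p'}$ copies from $p$ to $p'$. A basic operation is computed by joining its arguments at their ports and meeting with the top of its value port. The map $\mathrm{cl}$ is computed in the same way in $W_i$.

Let $a_1,a_2,a_3$ be the tops of the three isolated ports. The polynomial
$$\chi(x)=\bigvee_{m<n}(x\vee a_m)\wedge(x\vee a_n)$$
is 0 at 0 and is 1 elsewhere. Together with **top**, it gives $\{0,1\}$-valued tests $[x\ne\bot]$ and $[x=\top]$ at every port.

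**Every monotone map $F$ from a wire to a port is a polynomial in the coordinates.** Using $\chi$, we may assume that the target port carries some $L_j$. Extend $F$ to the full product by composing with the closure of the wire.

Call a coordinate *inner* if it is neither $\bot$ nor $\top$. Fix which coordinates are $\bot$, inner and $\top$. Proposition 13 gives a polynomial agreeing with $F$ on this pattern, except possibly for $W_i$ with both coordinates inner. In that case take $S$ agreeing with $F$ on closed pairs, and use
$$\bigl(S(\mathrm{cl}(a,b),b)\vee[\mathrm{cl}(a,b)=\top]\bigr)\wedge F(\top,\top).$$

Merge the patterns one variable at a time. If $S$ agrees with $F$ when $x$ is inner, then
$$F=\bigl((S\wedge[x\ne\bot])\vee[x=\top]\vee F|_{x=\bot}\bigr)\wedge F|_{x=\top}.$$

**Proof of Theorem 1.** Let $f:L\to L$ be monotone. For a wire $W$, let $x_W\in L$ be the restriction of $x$ to its ports. The coordinates of $x_W$ are the polynomials $x\wedge\top_p$, for $p$ in $W$. We have
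$$f(x)=\bigl(\chi(x\wedge a_1)\wedge\chi(x\wedge a_2)\wedge f(1)\bigr)\vee\bigvee_{W,\,p}\bigl(f(x_W)\wedge\top_p\bigr),$$
where $W$ ranges over all wires and $p$ over all ports. This is a finite join of polynomials. So $L$ is 1-opc.

Clearly $|L|\le\kappa$. For even $\eta$, put $c_\eta=c^0_{\eta,0}$ and $d_\eta=d^2_\eta$, and fix a colour carried by both. Let $k_\eta$ be the first point where $d_\eta$ has value 1. If $(c_\eta,d_\eta)\le(c_{\eta'},d_{\eta'})$, then $k_{\eta'}\le k_\eta$, and
$$\Omega_\eta=c_\eta\langle k_\eta\rangle\le c_{\eta'}\langle k_\eta\rangle\le c_{\eta'}\langle k_{\eta'}\rangle=\Omega_{\eta'}.$$
Hence $\eta=\eta'$. So $L^2$ has an antichain of size $\kappa$, and $|L|=\kappa$. There are therefore $2^\kappa$ monotone binary maps and only $\kappa$ polynomials, so $L$ is not 2-opc. ∎

## 9. Proof of Proposition 3

Suppose that $L$ is 2-opc and has inaccessible size $\kappa$. Up-sets give two-valued monotone maps. So $L$ has only $\kappa$ up-sets $U_\alpha$ $(\alpha<\kappa)$, and neither $L$ nor $L^2$ has an antichain of size $\kappa$.

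Call two elements *$\delta$-close* if no $U_\alpha$ with $\alpha<\delta$ separates them. There are fewer than $\kappa$ closeness classes, so some pair $a<b$ is $\delta$-close. For large $\delta$, a polynomial maps it to a pair that is not $\delta$-close.

Take a minimal subterm with this property, and change its two arguments one at a time. Up to duality, for stationarily many $\delta$ we obtain $\delta$-close elements $u_\delta\le u'_\delta$, an element $v_\delta\ge u_\delta$, and $\alpha<\delta$ with
$$v_\delta\notin U_\alpha,\qquad u'_\delta\vee v_\delta\in U_\alpha.$$
By Fodor's lemma, fix $\alpha$. Thin out so that, for $\gamma<\delta$, the up-sets $\{x:x\ge u'_\gamma\}$ and $\{x:x\not\le v_\gamma\}$ have indices below $\delta$.

If $(u'_\gamma,v_\gamma)\le(u'_\delta,v_\delta)$, then $u'_\gamma\le u_\delta\le v_\delta$, so $v_\delta\in U_\alpha$. If the reverse inequality holds, then $u_\delta\le v_\gamma$, hence $u'_\delta\le v_\gamma$, so $v_\gamma\in U_\alpha$. Both are impossible. Thus the pairs $(u'_\delta,v_\delta)$ form an antichain of size $\kappa$ in $L^2$, a contradiction. ∎
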